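\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{bij}{Bijection}

\title{A prune-and-graft proof of Louf's identities\\ for planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louf obtained the planar cases of the Goulden--Jackson and Carrell--Chapuy recurrences from two quadratic identities, which he proved by cutting a map along a dual path and sliding. We give a shorter bijective proof of both identities, with the same control of vertex degrees. A map is encoded by the labelled tree that records Tutte's root-edge decomposition. On this tree, the bijection moves one subtree up to the first ancestor that can accept it, and subtracts a constant from the labels on the way.
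\end{abstract}

\section{Introduction}

\textbf{Context.}
The KP hierarchy yields quadratic recurrences for maps of every genus, found by Goulden and Jackson \cite{GJ} for cubic maps and by Carrell and Chapuy \cite{CC} for general maps. Let $T(n)$ be the number of rooted planar cubic maps with $3n$ edges, with $T(0)=1$, and let $Q(n,f)$ be the number of rooted planar maps with $n$ edges and $f$ faces. In genus $0$ the recurrences state that, for $n\geq1$,
\begin{equation}\label{GJ}
(n+1)T(n)=4(3n-1)T(n-1)+4\sum_{i+j=n-2}(3i+2)(3j+2)T(i)T(j)
\end{equation}
and
\begin{equation}\label{CC}
\begin{split}
(n+1)Q(n,f)={}&2(2n-1)\bigl(Q(n-1,f)+Q(n-1,f-1)\bigr)\\
&+3\sum_{\substack{i+j=n-2\\ f_1+f_2=f}}(2i+1)(2j+1)Q(i,f_1)Q(j,f_2).
\end{split}
\end{equation}
Throughout, such sums run over $i,j\geq0$ and $f_1,f_2\geq1$.

For one-faced maps, a bijective explanation is due to Chapuy, F\'eray and Fusy \cite{CFF}. The planar case is due to Louf \cite{Louf}. His main theorem splits a map with a marked \emph{discovery} into a map with a marked vertex and a map with a marked leaf. From it he derived an extension of R\'emy's bijection \cite{Remy} to all planar maps, and then \eqref{GJ} and \eqref{CC}.

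\medskip
\textbf{Contributions of this article.}
We give a new proof of Louf's main theorem, by an explicit bijection. It covers the precubic case and the refinement by vertex degrees, and it also gives the generalized R\'emy bijection. The statements are his, and we use none of his lemmas.

Iterating Tutte's root-edge decomposition turns a map into a labelled unary-binary tree, in which the discoveries are in bijection with the binary nodes. Given a binary node, we detach its left subtree and carry it towards the root, until we meet a node whose label is small enough to take this subtree as its only child. What we have passed on the way becomes a second tree, once a constant is subtracted along the path. The labels on the path are large and the next one is small, and this alone makes the operation reversible. Planarity enters the construction only in the first step, through the fact that a loop separates the sphere.

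\medskip
\textbf{Comments and related works.}
The bijection of \cite{Louf} opens a chain of discoveries, up to one at which the map can be disconnected, and closes the chain again with a shift. One must show that such a discovery exists, and then follow the contours of the faces to show that the shifted edges are again discoveries. The R\'emy bijection requires two more lemmas on the order of exploration. None of these steps is needed below. In exchange, our bijection is described on trees rather than as a surgery on the map, and we do not claim that it coincides with Louf's. We do not treat the two-faced maps of higher genus for which \cite{Louf} sketches a proof.

The encoding is not new. The decomposition is Tutte's \cite{Tutte}, used here in its dual form. Recording such decompositions by labelled trees goes back at least to Schaeffer's decomposition trees \cite{Schaeffer} (see also \cite{ADS}) and to the description trees of \cite{CS}. Detaching and reattaching a subtree is of course the idea of \cite{Remy}. What is new, to our knowledge, is Bijection~\ref{prune} and its use to prove Louf's theorems.

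The closest work in strategy is by Schabanel \cite{Schabanel}, who also proves quadratic identities by passing to trees. Her identities are different ones, for bipartite maps, and her trees are Eulerian blossoming trees. She relates her constructions to the slit-slide-sew bijections of Bettinelli (see \cite{Bettinelli,BFL}), a family to which Louf's operation also belongs. Iterated decompositions of Tutte's type have recently served other bijective purposes: Duchi and Schaeffer \cite{DS} rewire their derivation trees to obtain context-free specifications, and Borot, Giacchetto and Merkens \cite{BGM} iterate until the topology changes to obtain the topological recursion.

\medskip
\textbf{Structure of the paper.}
Section~\ref{sec:def} states the results. Section~\ref{sec:bij} describes the bijections, and the three lemmas used there are proved in Section~\ref{sec:proofs}. Section~\ref{sec:deg} gives the formula with prescribed degrees. Section~\ref{sec:rec} derives \eqref{GJ} and \eqref{CC}.

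\section{Definitions and main results}\label{sec:def}

\begin{definition}
A \textbf{map} is a finite connected graph, loops and multiple edges allowed, embedded in the oriented sphere and considered up to orientation-preserving homeomorphism. All maps are \textbf{rooted} by an arrow placed in a corner. This corner determines the root vertex and the root face, and the other faces are called \textbf{inner}. We allow the \textbf{vertex map}, which has one vertex, no edge and one face.

As in \cite{Louf}, the two sides of the arrow count as different corners. Thus a root vertex of degree $d$ has $d+1$ corners, and a map with $n$ edges has $2n+1$ corners. A \textbf{leaf} is a non-root vertex of degree $1$. A map is \textbf{precubic} if its root vertex has degree $1$ and every other vertex has degree $1$ or $3$.
\end{definition}

Louf visits the faces by a depth-first search of the dual, started in the root face, and calls \textbf{discovery} an edge through which an inner face is entered for the first time. Each inner face is entered through exactly one discovery, so \emph{marking a discovery is the same as marking an inner face}. We need nothing else about discoveries.

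In the formulas, $v=n+2-f$, $v_1=i+2-f_1$ and $v_2=j+2-f_2$ are numbers of vertices. We write $\alpha(n,f)$ for the number of precubic maps with $n$ edges and $f$ faces, and $\alpha^{(1)}(n,f)$ for the number of such maps with a marked leaf.

\begin{thm}[Louf]\label{main}
Maps $M$ with a marked discovery are in bijection with pairs $(M_1,M_2)$, where $M_1$ is a map with a marked vertex and $M_2$ is a map with a marked leaf. Together, $M_1$ and $M_2$ have as many edges and as many faces as $M$. Consequently,
\begin{equation}\label{eq:main}
(f-1)Q(n,f)=\sum_{\substack{i+j=n-1\\ f_1+f_2=f}}v_1Q(i,f_1)\,(2j+1)Q(j,f_2).
\end{equation}
Moreover, $M$ is precubic if and only if $M_1$ and $M_2$ are precubic and the marked vertex of $M_1$ is a leaf. Consequently,
\begin{equation}\label{eq:precubic}
(f-1)\alpha(n,f)=\sum_{\substack{i+j=n\\ f_1+f_2=f}}\alpha^{(1)}(i,f_1)\,\alpha^{(1)}(j,f_2).
\end{equation}
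\end{thm}

\begin{thm}[Louf's generalized R\'emy bijection]\label{remy}
Let $n\geq1$. Maps with $n$ edges, $f$ faces and a marked vertex that is not a leaf are in bijection with the disjoint union of
\begin{itemize}
\item maps with $n-1$ edges, $f$ faces and a marked corner;
\item pairs of maps, each with a marked vertex, having $n-1$ edges and $f$ faces in total.
\end{itemize}
Consequently,
\begin{equation}\label{eq:remy}
vQ(n,f)=2(2n-1)Q(n-1,f)+\sum_{\substack{i+j=n-1\\ f_1+f_2=f}}v_1Q(i,f_1)\,v_2Q(j,f_2).
\end{equation}
\end{thm}

In both theorems the formulas follow at once from the bijections. Indeed, erasing a marked leaf and its edge leaves a marked corner, so there are $(2j+1)Q(j,f)$ maps with $j+1$ edges, $f$ faces and a marked leaf.

\begin{cor}\label{cor}
The recurrences \eqref{GJ} and \eqref{CC} hold.
\end{cor}

\section{The bijections}\label{sec:bij}

\subsection{The decomposition tree}

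To keep maps and trees apart, we speak of \emph{vertices} in maps and of \emph{nodes} in trees. A node is a \textbf{tip}, \textbf{unary} or \textbf{binary} according as it has $0$, $1$ or $2$ children. The other nodes than the tips are called \textbf{internal}.

\begin{definition}
A \textbf{decomposition tree}, or simply a tree, is a finite rooted ordered tree in which each node $x$ has at most two children and carries an integer label $\ell(x)$, subject to the following rules:
\begin{itemize}
\item[(R0)] if $x$ is a tip, then $\ell(x)=0$;
\item[(R1)] if $x$ has an only child $x'$, then $1\leq\ell(x)\leq\ell(x')+1$;
\item[(R2)] if $x$ has two children $x'$ and $x''$, then $\ell(x)=\ell(x')+\ell(x'')+2$.
\end{itemize}
A \textbf{head} is a node that is either the root or an only child. The \textbf{degree} of a head $y$ is
\[
\deg y=\begin{cases}\ell(y)&\text{if $y$ is the root,}\\ \ell(y)-\ell(z)+2&\text{if $y$ has parent $z$.}\end{cases}
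\]
A \textbf{drop} is a unary node $x$ whose child has label $\ell(x)-1$, that is, has degree~$1$.
\end{definition}

Note that internal nodes have positive labels.

We associate a tree $t(M)$ with each map $M$. The vertex map gives a single tip. Otherwise, let $h_1,\dots,h_\ell$ be the half-edges at the root vertex, listed clockwise from the arrow, and let $e$ be the edge containing $h_1$. The root of $t(M)$ gets the label $\ell$, and there are two cases.
\begin{itemize}
\item[(a)] \emph{The edge $e$ is not a loop.} Let $g_0,g_1,\dots,g_{d-1}$ be the half-edges at its other endpoint, in clockwise order, with $g_0$ in $e$. Contract $e$ to get a map $M'$ whose root vertex has the list $g_1,\dots,g_{d-1},h_2,\dots,h_\ell$. The root of $t(M)$ has the single subtree $t(M')$.
\item[(b)] \emph{The edge $e$ is a loop,} formed by $h_1$ and $h_k$. Its two sides carry two maps $M'$ and $M''$, whose root vertices have the lists $h_2,\dots,h_{k-1}$ and $h_{k+1},\dots,h_\ell$. The root of $t(M)$ has left subtree $t(M')$ and right subtree $t(M'')$.
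\end{itemize}

\begin{lem}\label{encoding}
The mapping $M\mapsto t(M)$ is a bijection from maps to decomposition trees. It induces the following one-to-one correspondences.
\begin{center}
\begin{tabular}{l|l}
in $M$&in $t(M)$\\ \hline
edges&internal nodes\\
inner faces&binary nodes\\
vertices of degree $d$&heads of degree $d$\\
the root vertex&the root
\end{tabular}
\end{center}
\end{lem}

In particular, leaves correspond to drops. Also, $M$ has as many faces as $t(M)$ has tips, since a tree has one more tip than it has binary nodes.

\subsection{Prune-and-graft bijection}

The following two operations are illustrated in Figure~\ref{fig}.

\begin{bij}[Pruning]\label{prune}
Let $t$ be a tree with a marked binary node $x$. Let $A$ be the left subtree of $x$, let $w$ be the root of $A$, and put $s=\ell(w)+1$. By (R2), $\ell(x)>s$. Climb from $x$ towards the root for as long as the next node has a label greater than $s$. Let $y$ be the node where the climb stops, and let $P$ be the path from $x$ to $y$, both included.
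\begin{itemize}
\item To get $t_1$, replace the subtree of $t$ rooted at $y$ by $A$. Mark $w$.
\item To get $t_2$, take the subtree of $t$ rooted at $y$, erase $A$, and subtract $s$ from the labels on $P$. Mark $x$.
\end{itemize}
\end{bij}

\begin{bij}[Grafting]\label{graft}
Let $t_1$ be a tree with a marked head $w$, and let $t_2$ be a tree with a marked drop $x$. Let $A$ be the subtree of $t_1$ rooted at $w$, and put $s=\ell(w)+1$. In $t_2$, add $s$ to the labels on the path $P$ from $x$ to the root $y$, and attach $A$ as the left subtree of $x$. To get $t$, put the result in the place of $A$ in $t_1$. Mark $x$.
\end{bij}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.8cm,
 nd/.style={circle,draw,inner sep=1.5pt,font=\small},
 pa/.style={circle,draw,inner sep=1.5pt,font=\small,fill=black!20},
 su/.style={rectangle,draw,inner sep=2.8pt,font=\small}]
\node at (0,0.9) {$t$};
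\node[nd,label=right:$z$] (a1) at (0,0) {2};
\node[pa,label=right:$y$] (a2) at (0,-1) {3};
\node[pa] (a3) at (0,-2) {6};
\node[nd] (a4) at (-0.7,-3) {0};
\node[pa] (a5) at (0.7,-3) {4};
\node[pa,label=right:$x$] (a6) at (0.7,-4) {3};
\node[su,label=left:$w$] (a7) at (0,-5) {1};
\node[nd] (a8) at (1.4,-5) {0};
\node[su] (a9) at (0,-6) {0};
\draw (a1)--(a2) (a3)--(a4) (a6)--(a7) (a7)--(a9) (a6)--(a8);
\draw[very thick] (a2)--(a3) (a3)--(a5) (a5)--(a6);
\draw[<->] (2.2,-2)--(3.6,-2);
\node at (4.8,0.9) {$t_1$};
\node[nd,label=right:$z$] (b1) at (4.8,0) {2};
\node[su,label=right:$w$] (b2) at (4.8,-1) {1};
\node[su] (b3) at (4.8,-2) {0};
\draw (b1)--(b2) (b2)--(b3);
\node at (7.5,0.9) {$t_2$};
\node[pa,label=right:$y$] (c1) at (7.5,0) {1};
\node[pa] (c2) at (7.5,-1) {4};
\node[nd] (c3) at (6.8,-2) {0};
\node[pa] (c4) at (8.2,-2) {2};
\node[pa,label=right:$x$] (c5) at (8.2,-3) {1};
\node[nd] (c6) at (8.2,-4) {0};
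\draw (c2)--(c3) (c5)--(c6);
\draw[very thick] (c1)--(c2) (c2)--(c4) (c4)--(c5);
\end{tikzpicture}
\caption{Pruning and grafting, with $s=2$. The subtree $A$ has square nodes and the path $P$ is shaded.}
\label{fig}
\end{figure}

\begin{lem}\label{inverse}
Pruning and grafting are mutually inverse bijections between trees with a marked binary node, and pairs formed by a tree with a marked head and a tree with a marked drop. The node $y$ is always a head of $t$.
\end{lem}

\begin{lem}\label{degrees}
The heads of $t_1$ and $t_2$ are the heads of $t$ other than $y$, with unchanged degrees, and three more: $w$, the root $y$ of $t_2$, and the child of $x$, which has degree~$1$. Moreover,
\begin{equation}\label{eq:deg}
\deg_t y=\deg_{t_1}w+\deg_{t_2}y+1,\qquad \deg_{t_2}y\geq1.
\end{equation}
\end{lem}

By construction, $y$ is the root of $t$ if and only if $w$ is the root of $t_1$. Otherwise $t$ and $t_1$ have the same root.

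\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{encoding} translates Lemma~\ref{inverse} into the required bijection on maps. Pruning shares out the nodes of $t$ between $t_1$ and $t_2$, and it keeps tips as tips and internal nodes as internal nodes. So the numbers of faces and of edges add up.

Suppose that $M$ is precubic. By \eqref{eq:deg} we have $\deg_t y\geq2$, so $y$ is not the root and has degree $3$. Then $w$ is not the root of $t_1$, so its degree is positive, and \eqref{eq:deg} forces $\deg_{t_1}w=\deg_{t_2}y=1$. By Lemma~\ref{degrees}, $M_1$ and $M_2$ are precubic and $w$ is a leaf. Conversely, if these last conditions hold, then $y$ is a non-root head of $t$ of degree $3$, and $M$ is precubic by the same lemma.
\end{proof}

\subsection{Generalized R\'emy bijection}

For a head $u$, let $m(u)$ be the label of its parent, with $m(u)=1$ if $u$ is the root. Call $u$ \textbf{proper} if $\ell(u)\geq m(u)$. This means that $u$ is an internal root, or a non-root head of degree at least $2$. So proper heads are internal, and in a map with at least one edge they correspond to the vertices that are not leaves.

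The vertex corresponding to a head $u$ has $\ell(u)-m(u)+2$ corners, whether or not it is the root. We number them by the integers
\begin{equation}\label{eq:corners}
m(u)\leq k\leq\ell(u)+1,
\end{equation}
clockwise, starting from the arrow for the root vertex, and from the half-edge $g_0$ of case (a) for any other vertex.

Let $x$ be a unary proper head, with label $k$ and child $u$. To \textbf{delete} $x$ is to remove it and let $u$ take its place. In the new tree $u$ is a head and \eqref{eq:corners} holds, so (R1) still holds at the parent, if there is one. Conversely, given a head $u$ and an integer $k$ satisfying \eqref{eq:corners}, inserting a node of label $k$ just above $u$ respects (R1) and creates a unary proper head. This head is a drop exactly when $k=\ell(u)+1$, a value that is always allowed. Deletion therefore gives two bijections:
\begin{itemize}
\item[(D1)] from trees with a marked unary proper head to trees with a marked corner;
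\item[(D2)] from trees with a marked drop that is a proper head to trees with a marked head.
\end{itemize}

\begin{bij}\label{bijremy}
Let $t$ be a tree with a marked proper head $x$. If $x$ is unary, delete it as in (D1). If $x$ is binary, prune at $x$ to get $(t_1,t_2)$, and then delete $x$ from $t_2$ as in (D2).
\end{bij}

\begin{proof}[Proof of Theorem~\ref{remy}]
In Bijection~\ref{prune}, the node $x$ is a proper head of $t$ if and only if it is a proper head of $t_2$. Indeed, if $x=y$ it is both, by \eqref{eq:deg}. If $x\neq y$, it has a parent in both trees, and by Lemma~\ref{degrees} it is a head of one exactly when it is a head of the other, with the same degree.

So pruning followed by (D2) is a bijection from trees with a marked binary proper head to pairs of trees with a marked head each. The unary case is (D1). In both cases one internal node disappears and no tip does, and Lemma~\ref{encoding} concludes.
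\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{encoding}]
We use induction on the number of edges, the vertex map being clear. Fix the root degree $\ell\geq1$.

In case (a), the root vertex of $M'$ has degree $\ell'=\ell+d-2\geq\ell-1$, which is (R1). Conversely, take any map $M'$ with root degree $\ell'\geq\ell-1$. It comes from exactly one $M$, obtained by pulling the first $\ell'-\ell+1$ half-edges of its root vertex away along a new edge. The inner faces of $M$ are those of $M'$. The non-root vertices of $M$ are those of $M'$, with the same degrees, and the other endpoint of $e$. We match this endpoint with the root of $t(M')$, which in $t(M)$ is a head of degree $\ell'-\ell+2=d$.

In case (b), the loop cuts the sphere into two discs, so $M'$ and $M''$ are well defined. Their root degrees add up to $\ell-2$, which is (R2). Conversely, any two such maps come from exactly one $M$, obtained by joining them at their root corners and drawing a loop around the first. The non-root vertices of $M$ are those of $M'$ and $M''$, with the same degrees, and likewise for the non-root heads of the three trees. The inner faces of $M$ are those of $M'$ and $M''$, and the root face of $M'$. We match this last face with the binary root of $t(M)$.

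In both cases, the edge $e$ and the root vertex are matched with the root of $t(M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{inverse}]
Every node of $P$ other than $x$ has exactly one child on $P$. Hence shifting all labels on $P$ by a constant preserves the rule at such a node, provided that these labels stay positive. They do stay positive in both operations. At $x$, let $j$ be the label of the child outside $A$. The shift by $s$ exchanges the label $\ell(w)+j+2$ required by (R2) with the label $j+1$ of a drop. The only other node whose rule can be affected is the parent $z$ of $y$ in $t$, or of $w$ in $t_1$, when it exists.

When we prune, the climb stops below $z$, so
\begin{equation}\label{eq:key}
1\leq\ell(z)\leq s<\ell_t(y).
\end{equation}
A binary node has a larger label than its children, so $z$ is unary. Thus $y$ is a head of $t$ and $w$ is a head of $t_1$. Since $s=\ell(w)+1$, \eqref{eq:key} gives (R1) at $z$ in $t_1$.

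When we graft, the nodes of $P$ are internal in $t_2$, so their labels in $t$ exceed $s$. The node $z$ is unary because $w$ is a head, and (R1) in $t_1$ reads $1\leq\ell(z)\leq s$. So \eqref{eq:key} holds again. It gives (R1) at $z$ in $t$, and it shows that the climb from $x$ in $t$ stops exactly at $y$. If $z$ does not exist, the climb also stops at $y$, which is the root.

Thus each operation, applied to the output of the other, uses the same $A$, $s$ and $P$, and undoes it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{degrees}]
Only $y$ and the two children of $x$ can have a different parent or sibling after pruning. All three are then heads, and among them only $y$ was a head of $t$. Let $u\neq y$ be a head of $t$. If $u$ is the root, it is not on $P$. Otherwise its parent is unary, hence is not $x$, so $u$ and its parent are both on $P$ or both off $P$. In all cases $\deg u$ is unchanged.

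Finally, $\ell_t(y)=\ell(w)+\ell_{t_2}(y)+1$ and $\ell_{t_2}(y)\geq1$. This is \eqref{eq:deg} if $y$ is the root of $t$. Otherwise, add $2-\ell(z)$ to both sides of the equality.
\end{proof}

\section{Controlling the degrees of the vertices}\label{sec:deg}

For a sequence $\mathbf d=(d_0,d_1,\dots)$, let $N(r,f,\mathbf d)$ be the number of maps with $f$ faces, root degree $r$, and $d_i$ vertices of degree $i$ for each $i$, the root vertex included. Let $\mathbf e_i$ be the sequence with a $1$ in position $i$ and zeros elsewhere. We recover the refined formula of \cite[Theorem~3]{Louf}.

\begin{thm}[Louf]
We have
\begin{align*}
(f-1)N(r,f,\mathbf d)={}&\sum_{j,k\geq1}\ \sideset{}{^*}\sum\,(d'_j-\mathbf 1_{j=r})N(r,f_1,\mathbf d')\,(d''_1-\mathbf 1_{k=1})N(k,f_2,\mathbf d'')\\
&+\sum_{\substack{j\geq0,\ k\geq1\\ j+k+1=r}}\ \sideset{}{^*}\sum\,N(j,f_1,\mathbf d')\,(d''_1-\mathbf 1_{k=1})N(k,f_2,\mathbf d''),
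\end{align*}
where the starred sums run over $f_1+f_2=f$ and $\mathbf d'+\mathbf d''=\mathbf d-\mathbf e_{j+k+1}+\mathbf e_j+\mathbf e_k+\mathbf e_1$.
\end{thm}

\begin{proof}
Sort the pairs of Theorem~\ref{main} by the degree $j$ of the marked vertex of $M_1$ and the root degree $k$ of $M_2$. By Lemma~\ref{degrees}, one vertex of degree $j+k+1$ has been replaced by three vertices of degrees $j$, $k$ and $1$, and no other degree has changed. The second line counts the pairs in which the marked vertex of $M_1$ is its root, and the first line counts the others. The factor $d''_1-\mathbf 1_{k=1}$ is the number of leaves of $M_2$.
\end{proof}

\section{The two recurrences in the planar case}\label{sec:rec}

It remains to prove Corollary~\ref{cor}. For \eqref{GJ} we specialize as in \cite{Louf}. For \eqref{CC} we use the same three ingredients as he does, namely \eqref{eq:main}, \eqref{eq:remy} and duality, but we replace his induction by a computation with series.

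\begin{proof}[Proof of \eqref{GJ}]
A precubic map without leaves has $2n+1$ vertices of degree $3$ for some $n\geq0$, hence $3n+2$ edges and $n+2$ faces. There are $T(n)$ such maps. For $n=0$ the only one is an edge followed by a loop. For $n\geq1$, erase the root vertex and its edge, and smooth out the resulting vertex of degree $2$. This leaves a cubic map with a distinguished side of an edge, which amounts to a root.

In the same way, a precubic map with exactly one leaf is either a single edge, or comes from a leafless one with $3i+2$ edges by planting a leaf on one side of an edge. So there are $2(3i+2)T(i)$ of them with $3i+4$ edges.

In the precubic case of Theorem~\ref{main}, Lemma~\ref{degrees} shows that $M$ has no leaf if and only if $M_1$ and $M_2$ have exactly one each. For $n\geq1$, there are $(n+1)T(n)$ leafless $M$ with $3n+2$ edges and a marked discovery. The pairs in which $M_1$ or $M_2$ is a single edge give the first term on the right of \eqref{GJ}, and the other pairs give the sum.
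\end{proof}

\begin{proof}[Proof of \eqref{CC}]
Consider the formal power series
\[
G=\sum_{n,f}Q(n,f)\,p^vq^f,\qquad C=\sum_{n,f}(2n+1)Q(n,f)\,p^vq^f,
\]
and put $a=\partial G/\partial p$ and $b=\partial G/\partial q$. By duality, exchanging $p$ and $q$ fixes $G$ and $C$ and exchanges $a$ and $b$. In \eqref{eq:main} and \eqref{eq:remy} we have $v_1+v_2=v+1$, so these formulas and their duals read
\begin{align}
qb-G&=aC,& pa-G&=bC,\label{eq:s1}\\
q+2C&=a(1-a),& p+2C&=b(1-b).\label{eq:s2}
\end{align}
The difference $qb-pa$ equals $(a-b)C$ by \eqref{eq:s1}, and $(a-b)(2C-ab)$ by \eqref{eq:s2}. Since $a-b=q-p+\cdots$ is nonzero, we get $C=ab$. (With \eqref{eq:s2}, this recovers the classical parametrization of planar maps by vertices and faces; see \cite{Arques}.) Multiplying the two equations \eqref{eq:s2} now gives
\[
pq+2(p+q)C+3C^2=C(1-a-b).
\]
On the other hand,
\[
pa+qb-G=a(p+C)=a(b-b^2-C)=C(1-a-b).
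\]
Hence $pa+qb-G=pq+2(p+q)C+3C^2$. Since $v+f-1=n+1$, extracting the coefficient of $p^vq^f$ yields \eqref{CC}.
\end{proof}

\end{document}
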